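\documentclass[12pt]{article}
\usepackage[letterpaper, margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Vir}{{\mathcal{V}\mathrm{ir}}}
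\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Simple modular affine vertex algebras and Virasoro vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study simple affine and Virasoro vertex algebras over an algebraically closed field of characteristic $p>2$.
In types $A$, $D$, $E$, with $p$ larger than the Coxeter number, we determine the Zhu algebra of the simple affine vertex algebra at the critical level and at every level outside $\BF_p$, and we prove that all of its modules are completely reducible.
For $p>3$ and all but $(p+1)/2$ central charges, we prove complete reducibility for the simple Virasoro vertex algebra and show that it has exactly two irreducible modules.
We also disprove the three conjectures of Jiao, Li and Mu on simple affine vertex algebras, and a conjecture of Wang on Weyl modules.
\end{abstract}

\section{Introduction}

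Affine Lie algebras and the Virasoro algebra give rise to the universal vertex algebras $V_{\hg}(\ell,0)$ and $V_{\Vir}(c,0)$, and to their simple graded quotients $L_{\hg}(\ell,0)$ and $L_{\Vir}(c,0)$ (see \cite{FZ}).
Over $\BC$ these quotients are proper only for special rational values of the parameters.
Over a field $\BF$ of characteristic $p$ they are always proper, because of the $p$-center, and much less is known about their modules.

Zhu's theory over an arbitrary field is due to Dong and Ren \cite{DR1}, who also treated $L_{\Vir}(\frac12,0)$ in \cite{DR2}.
Jiao, Li and Mu \cite{JLM} studied the quotients $V^0_{\hg}(\ell,0)$ and $V^0_{\Vir}(c,0)$ by the $p$-center. They proved that these are $C_2$-cofinite and that
\[
A(V^0_{\hg}(\ell,0))\cong\mathfrak u(\fg),\qquad A(V^0_{\Vir}(c,0))\cong\BF[x]/(x^p-x).
\]
They posed the problem of classifying the irreducible modules of the simple quotients, and made three conjectures \cite[Conjectures 6.8, 6.10, 6.11]{JLM}:
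\begin{enumerate}
\item[(C1)] $V^0_{\hg}(\ell,0)$ is simple if $\ell\notin\BF_p$.
\item[(C2)] For $\fg=\slt$ and $0\le\ell\le p-1$, $L_{\hg}(\ell,0)$ has $\ell+1$ irreducible $\BN$-graded modules.
\item[(C3)] For $\fg=\slt$, $V^0_{\hg}(p-1,0)$ is simple.
\end{enumerate}
Since then, Mu and Zhao \cite{MZ} have treated level one in types $A$, $D$, $E$ through lattice vertex algebras.
Griffin \cite{G} showed that $V^0_{\Vir}(c,0)$ is neither simple nor rational, and asked whether its simple quotient has only one irreducible module.
The center of $V_{\hg}(\ell,0)$ at the critical level was studied by Arakawa, Topley and Villarreal \cite{ATV}, and Dhillon and Losev \cite{DL} determined the Harish-Chandra center at noncritical levels.

In this paper we solve the classification problem for all but finitely many values of the parameter, both in types $A$, $D$, $E$ and for the Virasoro algebra.
In these cases the simple quotient turns out to be {\em regular} in the sense of \cite{DLM1}: every module, graded or not, is a direct sum of irreducible $\BN$-graded modules.

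Here are the results in more detail. Let $\fg$ be the Lie algebra of a simple algebraic group whose Coxeter number is less than $p$, and let $h^\vee$ be the dual Coxeter number.
Let $\CM$ consist of $0$ and the minuscule coweights, and let $U_\lambda$ be the irreducible $\mathfrak u(\fg)$-module of highest weight $\lambda$.
Suppose that $\ell\notin\BF_p$ or $\ell=-h^\vee$. For $\fg$ simply laced, we prove (Theorem \ref{main-affine}) that $L_{\hg}(\ell,0)$ is regular and
\[
A(L_{\hg}(\ell,0))\cong\bigoplus_{\varpi\in\CM}\End U_{(p-h^\vee)\varpi}.
\]
Thus only $n$ of the $p^{n-1}$ irreducible graded $V^0_{\hg}(\ell,0)$-modules survive for $\mathfrak{sl}_n$, and only one survives for $E_8$.
In the other types we bound the number of irreducible graded modules independently of $p$.
For $c=13-6(\kappa+\kappa^{-1})$ with $\kappa\notin\BF_p$, we prove (Theorem \ref{main-Vir}) that $L_{\Vir}(c,0)$ is regular and
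\[
A(L_{\Vir}(c,0))\cong\BF[x]/(x^2-x).
\]
When $p>3$ this covers all but $(p+1)/2$ central charges. It answers Griffin's question in the negative.

All three conjectures are false. We show that $V^0_{\hg}(\ell,0)$ is not simple for any $\ell$ (Theorem \ref{never}).
Conjecture (C2) fails for $\ell=p-2\ge3$. It also fails for $1\le\ell\le p-3$ whenever the remainder of $p$ modulo $\ell+2$ does not divide $\ell+1$ (Theorem \ref{main-sl2}).
As a consequence, at each positive integral level other than $1,2,4$, the vacuum Weyl module of affine $\slt$ is reducible for infinitely many $p$, contrary to a conjecture of Wang \cite{W}.

The main point of the proofs is that the maximal graded ideal of $V_{\hg}(\ell,0)$ is stable under arcs in the variable $t^p$, even when $\ell\notin\BF_p$.
To see this we change the Borel subalgebra through nonintegral reflections and then adapt an argument of Curtis \cite{C}.
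Spectral flow, in the form given by Li \cite{Li}, then yields both the modules and their complete reducibility.
In rank at least two, the upper bound uses the central vectors of \cite{DL}, from which the failure of (C1) can also be deduced.
Our results on $\slt$ and on the Virasoro algebra are independent of \cite{DL}.
We pass from the former to the latter by the inverse Hamiltonian reduction of Semikhatov \cite{S} and Adamovi\'c \cite{A}, which here becomes an isomorphism.
We do not obtain a complete classification at the noncritical levels in $\BF_p$, in the non-simply-laced types, or at the excluded central charges.

Section 2 fixes notation and recalls the twisting and duality of modules.
Section 3 treats spectral flow at an arbitrary level.
The affine theorem is proved in Section 4 and the Virasoro theorem in Section 5.
Section 6 deals with $\slt$ at integral levels.

\section{Preliminaries}

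Here we set up notation, recall what we need from \cite{JLM}, and record some consequences of the Jacobi identity.
The field $\BF$ is algebraically closed of characteristic $p>2$. Modules for a vertex algebra are not assumed to be graded.

Let $G$ be a simply connected simple algebraic group over $\BF$ whose {\em Coxeter number is less than $p$}.
Let $G_{\rm ad}$ be the adjoint group and $\fg=\mathfrak n_-\oplus\fh\oplus\mathfrak n_+$ the Lie algebra.
We write $e_\alpha,h_\alpha$ for a Chevalley basis, $x_\alpha(\cdot)$ for the root subgroups, $W$ for the Weyl group, $\theta$ for the highest root, and $\rho$ for half the sum of the positive roots.
Normalize the invariant form by $(\theta,\theta)=2$. It identifies the coroot and coweight lattices with sublattices $Q^\vee\subset P^\vee$ of the weight lattice $P$, of index prime to $p$.
The set $\CM$ has $|P^\vee/Q^\vee|$ elements. Its nonzero elements are fundamental weights $\varpi$ with $(\alpha,\varpi)\in\{0,1\}$ for all $\alpha>0$.
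For $\slt$ we use the basis $e,h,f$ and identify $P$ with $\BZ$.

The affine Lie algebra $\hg=\fg[t,t^{-1}]\oplus\BF\bk$ has the bracket
\[
[a(m),b(n)]=[a,b](m+n)+m(a,b)\delta_{m+n,0}\bk .
\]
Fix $\ell\in\BF$ and set
\[
\kappa=\ell+h^\vee,\qquad V=V_{\hg}(\ell,0),\qquad V^0=V^0_{\hg}(\ell,0),\qquad L=L_{\hg}(\ell,0)=V/J.
\]
The ideal $J$ consists of all $v$ with $U(\hg)v\subset V_+:=\bigoplus_{n>0}V_{(n)}$. So it contains every submodule, graded or not, that lies in $V_+$. The algebra $L$ is a quotient of $V^0$.

By \cite[Proposition 5.7]{JLM}, the $V^0$-modules are the locally truncated $\hg$-modules of level $\ell$ on which
\begin{equation}\label{restricted}
a(n)^p=a^{[p]}(np)\qquad(a\in\fg,\ n\in\BZ).
\end{equation}
In particular $e_\alpha(n)^p=0$, and $h_\alpha(0)$ is semisimple with eigenvalues in $\BF_p$.
By \cite[Section 6]{JLM}, we have $A(V)\cong U(\fg)$ and
\begin{equation}\label{zhu}
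[a(-n)v]=(-1)^{n-1}[v][a]\qquad(a\in\fg,\ n\ge1,\ v\in V).
\end{equation}
Moreover, the irreducible $\BN$-graded $V^0$-modules are the modules $L(\lambda):=L_{\hg}(\ell,U_\lambda)$, where $\lambda$ runs over the set $X_1\subset P$ of restricted dominant weights.
The group $G$ acts on $U_\lambda$ \cite{C}, hence on $L(\lambda)$. Thus $L(\lambda)$ is {\em bigraded}, by weight in $P$ and by degree.
It is also irreducible as an ungraded module: given a nonzero vector, some homogeneous element of $U(\hg)$ sends its component of largest degree to a nonzero vector of $U_\lambda$, and kills the other components.

A {\em highest weight vector} is a nonzero $\fh$-eigenvector annihilated by $\hn=\mathfrak n_+\oplus t\fg[t]$. We denote the one in $L(\lambda)$ by $v_\lambda$.
If some $L$-module contains a highest weight vector with eigenvalue $\lambda\in X_1$, then $L(\lambda)$ is an $L$-module.
Indeed, the modes of $J$ then carry the Verma module into a proper bigraded submodule.

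We use the Jacobi identity on a $V$-module $M$ in the following form. For $v\in V$ and $a(t)\in\fg\otimes\BF[z^{\pm1},t^{\pm1},(z+t)^{-1}]$,
\begin{equation}\label{jacobi}
Y_M\big(a(t)_0\,v,z\big)=a(t-z)_\infty\,Y_M(v,z)-Y_M(v,z)\,a(t-z)_0,
\end{equation}
where the subscripts denote Laurent expansion at $t=0$ and at $t=\infty$.

\begin{lemma}\label{nonzero}
Let $M$ be an $L$-module. If $u\in L$ and $w\in M$ are nonzero, then $Y_M(u,z)w\ne0$.
\end{lemma}

\begin{proof}
Suppose $Y_M(u,z)w=0$. Apply \eqref{jacobi} to $a\otimes t^r(z+t)^s$ with $s$ large. Descending induction on $r$ gives $Y_M(a(r)u,z)w=0$ for all $r$.
So the vectors $u$ with this property form a submodule of $L$. It does not contain $\1$, hence it is zero.
\end{proof}

A loop $g=g(t)$ in $G_{\rm ad}$ acts on $\fg((t))\oplus\BF\bk$ by the automorphism
\[
a\mapsto \Ad_g a+\Res_t\,(g^{-1}g',a)\,\bk .
\]
An arc $g\in G_{\rm ad}(\BF[[t]])$ preserves $\fg[[t]]$, so it acts on $V$ and fixes $\1$.
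For $g\in G_{\rm ad}(\BF[t,t^{-1}])$ and a $V$-module $M$, let $M^g$ be the space $M$ with $a\in\hg$ acting as $g(a)$.
If $M$ is $\BN$-graded with finite-dimensional components, let $M'$ be its graded dual, on which $a(n)$ acts as minus the transpose of $a(-n)$.
The next lemma restates Li's $\Delta$-operator \cite{Li} and the contragredient formula \cite{FHL,LM} without denominators.

\begin{lemma}\label{twist}
{\rm(i)} We have $Y_{M^g}(v,z)=Y_M(g(z+t)v,z)$ for $v\in V$.

{\rm(ii)} If $M$ is an $\BN$-graded $L$-module with finite-dimensional components, then $M'$ is an $L$-module.
\end{lemma}

\begin{proof}
(i) This is clear for $v=\1$. To pass from $v$ to $a(n)v$, use \eqref{jacobi} on both sides.
The central terms agree because the formal residues of the two expansions differ by the residue at $t=z$.

(ii) The same induction, with the transpose of \eqref{jacobi}, shows that $Y_{M'}(v,z)$ is the transpose of $Y_M(\Theta_zv,z^{-1})$.
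Here $\Theta_z$ is induced by the substitution $t\mapsto(t+z^{-1})^{-1}-z=-z^2t/(1+zt)$.
For $z\in\BF^\times$ this substitution preserves $\fg[t^{-1}]$. So $\Theta_z$ preserves $V_+=\fg[t^{-1}]V$, and therefore $J$.
As $\BF$ is infinite, $\Theta_zJ\subset J[z,z^{-1}]$ for formal $z$.
\end{proof}

\section{The vertex algebra $L_{\hg}(\ell,0)$ and its spectral flows}

In this section the level is arbitrary. We construct irreducible $L$-modules by spectral flow and we bound the highest weights of all the others. Define integers $q$ and $k$ by
\[
(q,k)=\begin{cases}(1,\ \ell)&\text{if }\ell\in\BF_p=\{0,1,\dots,p-1\},\\ (p,\ p-h^\vee)&\text{if }\ell\notin\BF_p.\end{cases}
\]
Note that $k=p-h^\vee$ at the critical level too.

Let $\xi\in P\otimes\mathbb R$. The {\em $\xi$-height} of a vector of weight $\mu$ and degree $n$ is $(\mu,\xi)-n$. Thus $e_\alpha(n)$ has height $(\alpha,\xi)+n$.
Let $\hn_\xi$ and $\fl_\xi$ be the parts of $\hg$ of positive height and of height zero.
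The hyperplanes $(\alpha,\cdot)=n$, with $\alpha$ a root and $n\in\BZ$, are called {\em walls}.
If $\xi$ lies on no wall, a {\em $\xi$-vector} in a module is a nonzero $\fh$-eigenvector annihilated by $\hn_\xi$.
Let
\[
C=\{\xi\mid 0<(\alpha,\xi)<1\text{ for all }\alpha>0\}
\]
and fix $\xi_0\in C$. The $\xi_0$-vectors are the highest weight vectors.

\begin{lemma}\label{top}
For every $\xi$, the $\xi$-height attains a maximum on $L(\lambda)$. The subspace $L(\lambda)^\xi$ of maximal height is a finite-dimensional irreducible $\fl_\xi$-module, and it is the space of $\hn_\xi$-invariants.
In particular, if $\xi$ lies on no wall, then $L(\lambda)$ has a unique $\xi$-vector up to scalars.
\end{lemma}

\begin{proof}
By \eqref{restricted}, $L(\lambda)$ is spanned by the PBW monomials in $t^{-1}\fg[t^{-1}]$ with exponents less than $p$, applied to $U_\lambda$. Only finitely many of these have height above a given bound.
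A nonzero $\hn_\xi$-invariant vector of a given height generates $L(\lambda)$. By the PBW theorem, its height is maximal and it generates $L(\lambda)^\xi$ under $\fl_\xi$.
\end{proof}

\begin{lemma}\label{cross}
Let $y\in W$, and let $\xi,\xi'\in y(qC)$ lie on no wall.
There is a product of root vectors that carries each $\xi$-vector of each $V^0$-module to a $\xi'$-vector generating the same submodule.
For $\xi=\xi_0$ it is the product, in a suitable order, of the $e_\alpha(-n)^{p-1}$ with $\alpha>0$ and $1\le n<(\alpha,\xi')$.
\end{lemma}

\begin{proof}
We may assume that $\xi$ and $\xi'$ are separated by a single wall, say $(\alpha,\xi)<n<(\alpha,\xi')$. Then $0<|n|<q$, so $\ell\notin\BF_p$.
Put $E=e_{-\alpha}(n)$ and $F=e_\alpha(-n)$. Then $\hn_\xi=\mathfrak m\oplus\BF E$ and $\hn_{\xi'}=\mathfrak m\oplus\BF F$, where $\mathfrak m$ is normalized by $E$ and $F$.
On a $\xi$-vector $v$, the element $[E,F]=-h_\alpha+\frac{2n}{(\alpha,\alpha)}\bk$ acts by a scalar $b\notin\BF_p$.
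The vector $F^{p-1}v$ is annihilated by $\mathfrak m$ and by $F$, and
\[
E^{p-1}F^{p-1}v=(p-1)!\,b(b-1)\cdots(b-p+2)\,v\ne0.\qedhere
\]
\end{proof}

Choose a point $\zeta$ in the closure of $qC$ that lies on the wall $(\theta,\cdot)=q$ and on no other wall. Choose $\xi_1\in qC$ close to $\zeta$.
Besides $\theta$, the positive roots not orthogonal to $\theta$ form $h^\vee-2$ pairs $\{\alpha,\theta-\alpha\}$. For each pair, $(\alpha,\theta)=1$ and $\lfloor(\alpha,\xi_1)\rfloor+\lfloor(\theta-\alpha,\xi_1)\rfloor=q-1$.
By Lemma \ref{cross}, the weight $\mu_1$ of the $\xi_1$-vector $v_1$ of $L(\lambda)$ therefore satisfies
\[
(\mu_1,\theta)=(\lambda,\theta)+(p-1)(q-1)h^\vee .
\]
The algebra $\fl_\zeta$ is the direct sum of its center and the copy of $\slt$ spanned by $e_{-\theta}(q)$, $q\bk-h_\theta$ and $e_\theta(-q)$. This copy of $\slt$ acts restrictedly.
The vector $v_1$ is a highest vector of $L(\lambda)^\zeta$, with eigenvalue $q\ell-(\mu_1,\theta)=k-(\lambda,\theta)$ in $\BF_p$.
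Define $a_\lambda$ by
\[
0\le a_\lambda\le p-1,\qquad a_\lambda\equiv k-(\lambda,\theta)\pmod p.
\]
Then Lemma \ref{top} gives
\begin{equation}\label{string}
L(\lambda)^\zeta=\bigoplus_{j=0}^{a_\lambda}\BF\,e_\theta(-q)^jv_1,\qquad e_\theta(-q)^{a_\lambda+1}v_1=0 .
\end{equation}

\begin{lemma}\label{curtis}
{\rm(i)} The ideal $J$ is stable under $x_{-\theta}(bt^q)$ for all $b\in\BF$.

{\rm(ii)} The $(\xi_0+q\theta)$-vector of $L(\lambda)$ has weight $\lambda+K_\lambda\theta$, where
\[
K_\lambda=(\lambda,\theta)+a_\lambda+(p-1)(q-1)h^\vee .
\]

{\rm(iii)} The $(\xi_0+q\theta)$-vector $u$ of $L$ satisfies $e_\alpha(n)u=0$ for all roots $\alpha$ and all $n\ge-q(\alpha,\theta)$. If $q=1$, then $u$ is a multiple of $e_\theta(-1)^k\1$.
\end{lemma}

\begin{proof}
Consider the homomorphism $SL_2(\BF)\to G(\BF[t,t^{-1}])$ with root subgroups $x_{\mp\theta}(bt^{\pm q})$.
It acts on $\hg$, preserving $\zeta$-heights and fixing the center of $\fl_\zeta$. It acts compatibly on the module \eqref{string}.
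Hence it acts on the module induced from $L(\lambda)^\zeta$ along $\fl_\zeta\oplus\hn_\zeta\subset\hg$.
It preserves the largest submodule whose heights all lie below the maximum, so it acts on the quotient $L(\lambda)$.

In this action $x_{-\theta}(bt^q)$ differs from the identity by an operator that lowers degrees. For $\lambda=0$ it therefore fixes $\1$. So it commutes with the projection $V\to L$, which proves (i).

Let $\sigma$ be the Weyl element of this $SL_2$. It reverses the string \eqref{string} and acts on the weights of $\hg$ by the reflection $s_\theta$.
Hence it sends vectors of weight $\mu$ in $L(\lambda)$ to vectors of weight $s_\theta\mu+K_\lambda\theta$, where $K_\lambda=(\mu_1,\theta)+a_\lambda$.
Let $\tau=\sigma\dot s_\theta$, where $\dot s_\theta\in G$ represents $s_\theta$.
Then $\tau$ shifts weights by $K_\lambda\theta$. It fixes $\fh\otimes t^n$ for $n\neq0$ and maps $e_\alpha(n)$ to a multiple of $e_\alpha(n-q(\alpha,\theta))$.
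So $\tau v_\lambda$ is the $(\xi_0+q\theta)$-vector. This gives (ii), and (iii) follows from $u=\tau\1=\sigma\1$.
\end{proof}

\begin{proposition}\label{flow}
If $M$ is an $L$-module and $g=t^{q\nu}$ with $\nu\in P^\vee$, then $M^g$ is an $L$-module.
For $\nu=\varpi\in\CM$ we have $L^g\cong L(k\varpi)$.
\end{proposition}

\begin{proof}
Put $s=t^q$, and let $H$ be the stabilizer of $J$ in $G(\BF[[s]])$. It contains $G$ and the elements $x_{-\theta}(bs)$.
Let $G_n$ be the $n$th congruence subgroup, so that $G_n/G_{n+1}\cong\fg$ for $n\ge1$.
The $G$-conjugates of $e_{-\theta}$ span $\fg$, so $H\cap G_1$ maps onto $G_1/G_2$.
Taking commutators and using $\fg=[\fg,\fg]$, we find that $H\cap G_n$ maps onto $G_n/G_{n+1}$ for all $n$.
Each vector of $V$ is fixed by some $G_n$, so $H=G(\BF[[s]])$.

For $z\in\BF^\times$ we have $(z+t)^{q\nu}=(z^q+s)^\nu$. This arc lifts to $G(\BF[[s]])$, because units of $\BF[[s]]$ have roots of order $|P^\vee/Q^\vee|$.
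So $g(z+t)J\subset J[z,z^{-1}]$ for formal $z$, and Lemma \ref{twist} gives the first assertion.

Now let $\nu=\varpi$. The highest weight vectors of $M^g$ are the $\xi$-vectors of $M$ for $\xi=\xi_0-q\varpi$.
This point lies in $y(qC)$ for some $y\in W$. Apply Lemma \ref{cross} to the $y\xi_0$-vector $\1$. The $\xi$-vector of $L$ has weight
\[
(p-1)\sum_{(\alpha,\xi)>0}\lfloor(\alpha,\xi)\rfloor\alpha=-(p-1)(q-1)\sum_{\alpha>0}(\alpha,\varpi)\alpha=-(p-1)(q-1)h^\vee\varpi .
\]
Twisting adds $q\ell\varpi$ to its $\fh$-eigenvalue, and the sum is $k\varpi$ modulo $p$.
Thus $L^g$ is an irreducible quotient of the Verma module of highest weight $k\varpi$, and it is graded by $\xi_0$-height. The only such quotient is $L(k\varpi)$.
\end{proof}

\begin{proposition}\label{bound}
If $L(\lambda)$ is an $L$-module, then $(\lambda,\theta)\le k$.
\end{proposition}

\begin{proof}
Let $u$ be as in Lemma \ref{curtis}. By Lemma \ref{nonzero}, $Y(u,z)v_\lambda\ne0$. Let $w$ be the coefficient of the lowest power of $z$ that occurs. It has weight $\lambda+K_0\theta$.

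Apply \eqref{jacobi} to $e_\alpha\otimes t^r(z+t)^s$, where $r=-q(\alpha,\theta)$ and $s+(\alpha,\xi_0)>0$. We get
\[
\big(e_\alpha\otimes t^s(t-z)^r\big)_\infty\,Y(u,z)v_\lambda=0,
\]
and the lowest coefficient gives $e_\alpha(r+s)w=0$.
For $a\in\fh$ and $n>0$, the series $a(n)Y(u,z)v_\lambda$ is a scalar multiple of $z^nY(u,z)v_\lambda$, so $a(n)w=0$.
Hence $w$ is the $(\xi_0+q\theta)$-vector of $L(\lambda)$. Comparing weights gives $K_\lambda=K_0$, that is, $(\lambda,\theta)+a_\lambda=k$.
\end{proof}

We can now dispose of (C1) and (C3).

\begin{theorem}\label{never}
For every $\ell\in\BF$ we have $V^0_{\hg}(\ell,0)\ne L_{\hg}(\ell,0)$.
\end{theorem}

\begin{proof}
If $\ell\notin\BF_p$, then $L((p-1)\rho)$ is a $V^0$-module, and by Proposition \ref{bound} it is not an $L$-module.
If $\ell\in\BF_p$, then $e_\theta(-2)e_\theta(-1)^k\1$ vanishes in $L$ by Lemma \ref{curtis}(iii). It is nonzero in $V^0\cong\mathfrak u(t^{-1}\fg[t^{-1}])$ by the PBW theorem, since $k<p$.
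\end{proof}

\section{The Zhu algebra $A(L_{\hg}(\ell,0))$ and regularity}

We first show that $L$ is regular as soon as it satisfies the following condition:
\begin{equation}\label{H}
\text{every irreducible $\BN$-graded $L$-module is isomorphic to some $L(k\varpi)$, $\varpi\in\CM$.}
\end{equation}
Then we use central vectors to verify this condition. One case in rank one needs a separate argument.

\begin{lemma}\label{rank-one}
Let $\fg=\slt$ and $k=p-2$. If $w$ is an $\fh$-eigenvector in an $L$-module and $t\fg[t]w=0$, then $e(0)^{p-1}w=f(0)^{p-1}w=0$.
\end{lemma}

\begin{proof}
By \eqref{string}, $\prod_{n=1}^qe(-n)^{p-1}\1=0$ in $L$. Applying its vertex operator to $w$ gives
\[
\prod_{j=0}^{q-1}\Bigg(\sum_{n\ge0}\binom{n-1}{j}e(-n)z^{n-1-j}\Bigg)^{p-1}w=0 .
\]
The $e(-n)$ commute and have zero $p$th powers. So the lowest possible power of $z$ comes only from the monomial $\prod_{n=0}^{q-1}e(-n)^{p-1}$.
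Its coefficient is the $(p-1)$st power of $\det\binom{n-1}{j}_{0\le n,j<q}=1$. Hence this monomial annihilates $w$.
If $e(0)^{p-1}w$ were nonzero, it would be a highest weight vector, and this would contradict Lemma \ref{cross}.
The assertion for $f$ follows by twisting with a Weyl element of $G$.
\end{proof}

\begin{lemma}\label{hw}
Assume \eqref{H}. Then every highest weight vector $v$ of an $L$-module $M$ generates a submodule isomorphic to some $L(k\varpi)$.
\end{lemma}

\begin{proof}
By \eqref{H}, $v$ has eigenvalue $k\varpi$ for some $\varpi\in\CM$.
Suppose first that the eigenvalue is zero. We claim that $e_{-\alpha}(0)v=0$ for each simple root $\alpha$.
Otherwise $e_{-\alpha}(0)v$ is a highest weight vector, so $-\alpha\equiv k\varpi'$ modulo $pP$ for some $\varpi'\in\CM$.
In rank at least two we have $p\ge5$, and $\alpha$ is nonzero modulo $p$ on two simple coroots, so this is impossible.
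In rank one it forces $k=p-2$. Then $f(0)v$ is a highest weight vector of eigenvalue $p-2$, so $f(0)^{p-1}v\ne0$, contradicting Lemma \ref{rank-one}.
This proves the claim. Hence $\fg[t]v=0$, and $a\mapsto a_{-1}v$ maps $L$ isomorphically onto $U(\hg)v$.
By twisting with $G$, the same conclusion holds for a $y\xi_0$-vector of eigenvalue zero, for any $y\in W$.

In general write $M=N^g$ with $g=t^{q\varpi}$. By Proposition \ref{flow} and its proof, $N$ is an $L$-module and $v$ is a $\xi$-vector of $N$, where $\xi=\xi_0-q\varpi\in y(qC)$. Its eigenvalue is that of the $\xi$-vector of $L$.
Lemma \ref{cross} turns $v$ into a $y\xi_0$-vector that generates the same submodule. This vector has eigenvalue zero, as it does in $L$.
So $v$ generates a copy of $L$ in $N$, which is a copy of $L^g\cong L(k\varpi)$ in $M$.
\end{proof}

\begin{proposition}\label{regular}
If \eqref{H} holds, then $L$ is regular.
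\end{proposition}

\begin{proof}
Let $w$ be a vector in an $L$-module. By local truncation and \eqref{restricted}, $U(\fh\oplus\hn)w$ is finite-dimensional, $\hn$ acts on it nilpotently, and $\fh$ acts semisimply.
By Lemma \ref{hw}, $U(\hg)w$ therefore has a finite composition series with factors $L(k\varpi)$.
It remains to split every exact sequence of $L$-modules
\[
0\to S_1\to X\to S_2\to0
\]
in which $S_1$ and $S_2$ are of this form.

Suppose first that the sequence is bigraded, allowing shifts of the bigradings.
If the maximal $\xi_0$-height of $S_1$ does not exceed that of $S_2$, lift the highest weight vector $v$ of $S_2$ to a bihomogeneous $\fh$-eigenvector. The lift is a highest weight vector, and Lemma \ref{hw} splits the sequence.
Otherwise, take graded duals and twist by the Chevalley involution. By Lemma \ref{twist} we get a sequence of $L$-modules in which $S_1$ and $S_2$ are interchanged, and the previous case applies.

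In general, choose a linear splitting, and let $\phi:\hg\to\Hom(S_2,S_1)$ be the resulting cocycle.
Write $\phi=\sum_\eta\phi_\eta$, where $\phi_\eta$ shifts bidegrees by $\eta\in P\times\BZ$. The sum is finite on each pair of arguments.
Each $\phi_\eta$ defines a locally truncated bigraded extension. This extension is an $L$-module, because the action of a bihomogeneous mode of $J$ on it is a homogeneous component of the action on $X$.
Hence $\phi_\eta(a)=ab_\eta-b_\eta a$ for a linear map $b_\eta:S_2\to S_1$ of bidegree $\eta$.

Since $\phi(\hn)v$ is finite-dimensional, $b_\eta v$ is annihilated by $\hn$ for almost all $\eta$. By Lemma \ref{top}, $b_\eta v=0$ for almost all $\eta$.
The vectors of $S_2$ killed by almost all $b_\eta$ form a submodule, which is therefore $S_2$.
So $\sum_\eta b_\eta$ is well defined, and $\phi$ is its coboundary.
\end{proof}

Let $I_1,\dots,I_r$ be free homogeneous generators of $S(\fg)^G\cong\BF[\fh^*]^W$, defined over $\BF_p$, of degrees $d_1,\dots,d_r$. We view them in $S(\fg\otimes t^{-1})$. We need the following known result.

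\begin{theorem}\label{center}
Assume that $\ell\notin\BF_p$ or $\ell=-h^\vee$. For $1\le i\le r$ there is a $G[[t]]$-invariant vector $Z_i\in V_{(qd_i)}$ with PBW symbol $I_i^q$.
\end{theorem}

For $\ell\notin\BF_p$ this is part of the main theorem of Dhillon and Losev, in the form described in \cite[Sections 1.1 and 1.4]{DL}.
For $\ell=-h^\vee$ see \cite{ATV} and \cite[Section 1.3]{DL}.
The critical case also follows from the theorem of Feigin and Frenkel \cite{FF}: the reduction modulo $p$ of their center consists of $G[[t]]$-invariants, and its graded dimension equals that of the algebra of invariant symbols, as one sees by restricting to arcs of a Kostant slice \cite{R}.

\begin{lemma}\label{linkage}
Assume that $\ell\notin\BF_p$ or $\ell=-h^\vee$. If $L(\lambda)$ is an $L$-module, then $\lambda+\rho\in W\rho+pP$.
\end{lemma}

\begin{proof}
The vectors $Z_i$ are annihilated by $\fg[t]$. So they lie in $J$, and their modes commute with $\hg$.
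By \eqref{zhu}, $[Z_i]\in U(\fg)^G$ has symbol $I_i^q$.
Hence the zero mode of $Z_i$ acts on a highest weight vector of eigenvalue $\mu-\rho\in\fh^*$ by $F_i(\mu)$, where $F_i\in\BF[\fh^*]^W$ has leading form $I_i^q$.
We have $F_i(\lambda+\rho)=0=F_i(\rho)$. If $\ell=-h^\vee$, then the $F_i$ generate $\BF[\fh^*]^W$, which separates orbits, and we are done.

Let $\ell\notin\BF_p$. Let $M$ be the Verma module of highest weight $\mu-\rho$ modulo the central element $e_\theta(-1)^p$, and let $v$ be its generator.
Let $g\in G(\BF[t,t^{-1}])$ represent the reflection in the wall $(\theta,\cdot)=1$.
Then $e_\theta(-1)^{p-1}v$ is a highest weight vector of $M^g$, with eigenvalue $s_\theta\mu+\kappa\theta-\rho$.
By Lemma \ref{twist}, $Z_i$ has the same vertex operator on $M$ and on $M^g$. So $F_i(s_\theta\mu+\kappa\theta)=F_i(\mu)$ for all $\mu\in\fh^*$.

The conjugates of $\theta$ span $P/pP$, so $F_i$ is invariant under translation by $\kappa(P/pP)$.
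Thus $F_i=\tilde F_i\circ\pi$, where $\pi$ applies $x\mapsto x^p-\kappa^{p-1}x$ to each coordinate in the basis of fundamental weights.
The map $\pi$ is surjective and $W$-equivariant. So $\tilde F_i$ is $W$-invariant, with leading form $I_i$, and the $\tilde F_i$ generate $\BF[\fh^*]^W$.
On $P/pP$ the map $\pi$ is multiplication by $1-\kappa^{p-1}\ne0$. The lemma follows.

For $\fg=\slt$ there is a direct argument that avoids Theorem \ref{center}. We must show that $\lambda(\lambda+2)=0$ in $\BF_p$.
If $\kappa=0$, this holds because the Segal--Sugawara vector lies in $J$.
If $\kappa\notin\BF_p$, let $\omega$ be the Sugawara conformal vector. As $(\ad L_{-2})^pa(n)=0$ for all $a$ and $n$, we have $L_{-2}^p\1\in J$.
Its class in $A(V)$ is $[\omega]^p-[\omega]$ by \cite[Lemma 4.3]{JLM}. So $\lambda(\lambda+2)/4\kappa\in\BF_p$, which forces $\lambda(\lambda+2)=0$.
\end{proof}

We come to the main theorem on affine vertex algebras.

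\begin{theorem}\label{main-affine}
Let $p$ be larger than the Coxeter number of $G$, and assume that $\ell\notin\BF_p$ or $\ell=-h^\vee$.
\begin{enumerate}
\item[{\rm(i)}] The number of irreducible $\BN$-graded $L_{\hg}(\ell,0)$-modules is at least $|P^\vee/Q^\vee|$ and at most $|P/Q^\vee|$.
\item[{\rm(ii)}] If $\fg$ is of type $A$, $D$ or $E$, then $L_{\hg}(\ell,0)$ is regular. Its irreducible modules are the $L((p-h^\vee)\varpi)$ with $\varpi\in\CM$, and
\[
A(L_{\hg}(\ell,0))\cong\bigoplus_{\varpi\in\CM}\End U_{(p-h^\vee)\varpi}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Here $k=p-h^\vee>0$, so Proposition \ref{flow} gives the lower bound.
If $L(\lambda)$ is an $L$-module, then $(\lambda+\rho,\theta)\le p-1$ by Proposition \ref{bound}, so $\lambda+\rho\in pC$.
By Lemma \ref{linkage}, $\lambda+\rho$ lies in the orbit of some $\rho+p\mu$ under $W\ltimes pQ^\vee$, with $\mu\in P/Q^\vee$. Each orbit meets $pC$ at most once. This proves (i).

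In the simply laced case $P=P^\vee$. So \eqref{H} holds, and $L$ is regular by Proposition \ref{regular}.
Every $A(L)$-module is the degree zero part of an $\BN$-graded $L$-module \cite{DR1}. It is annihilated there by $t\fg[t]$, so it embeds in a direct sum of modules $U_{k\varpi}$.
Hence the finite-dimensional algebra $A(L)$ is semisimple, with the stated simple modules.
\end{proof}

For $\fg=\slt$ the irreducible modules are $L(0)$ and $L(p-2)$. Taking $\ell=p-2$ and $p\ge5$ gives a first counterexample to (C2).

\section{The Virasoro vertex algebra $L_{\Vir}(c,0)$ and its Zhu algebra}

Throughout this section $\fg=\slt$, with positive root $\alpha$, and
\[
\kappa=\ell+2\notin\BF_p,\qquad c=13-6(\kappa+\kappa^{-1}).
\]
We show that a twist of $L$ is the tensor product of $L_{\Vir}(c,0)$ with a simple vertex algebra, and we use this to transfer Theorem \ref{main-affine}.

We recall the realization of \cite{S} and \cite[Section 3]{A} over $\BC$, at a transcendental level.
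The half-lattice vertex algebra $\Pi$ is generated by vectors $h,\gamma,\gamma^{-1}$. The fields of $\gamma^{\pm1}$ commute and are mutually inverse, and for $n\ge0$,
\[
h_n\gamma^{\pm1}=\pm2\delta_{n,0}\gamma^{\pm1},\qquad h_nh=2\ell\delta_{n,1}\1 .
\]
There is a homomorphism $V_{\hg}(\ell,0)\to V_{\Vir}(c,0)\otimes\Pi$ given by
\begin{equation}\label{inverse}
e\mapsto\1\otimes\gamma,\qquad h\mapsto\1\otimes h,\qquad f\mapsto\kappa\,\omega\otimes\gamma^{-1}-\1\otimes\big(\nu_{-1}^2+(\ell+1)\nu_{-2}\big)\gamma^{-1},
\end{equation}
where $\nu=\frac12(h-\ell\,\gamma_{-2}\gamma^{-1})$.
These formulas are defined over $\BZ[\frac12,\kappa^{\pm1}]$, with $\Pi$ replaced by the subalgebra that $h$ and $\gamma^{\pm1}$ generate over this ring.
So they specialize to $\BF$, and we keep the notation $\Pi$ for the specialization.

Grade $\Pi$ by $\deg\gamma^{\pm1}=0$ and $\deg h=1$. It is spanned by monomials in the negative modes of its generators, so it is $\BN$-graded with $\Pi_{(0)}=\BF[\gamma^{\pm1}]$.
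The vector $\gamma^p$ is central. Let $I$ be the largest graded submodule of $\Pi$ with $I_{(0)}=(\gamma^p-1)\Pi_{(0)}$.
The translation operators raise degrees, so $I$ is an ideal, by the proof of \cite[Lemma 2.7]{JLM}. Set $B=\Pi/I$.
The space $B_{(0)}=\BF[\gamma]/(\gamma^p-1)$ is irreducible under $\gamma_{-1}$ and $h_0$, and it is the common kernel of the modes that lower degrees.
Hence $B$ is an irreducible $B$-module with only scalar endomorphisms.
By the density theorem, for any $L_{\Vir}(c,0)$-module $N$,
\begin{equation}\label{density}
\text{the submodules of $N\otimes B$ are the $N_1\otimes B$ with $N_1$ a submodule of $N$,}
\end{equation}
and $N\cong\Hom_B(B,N\otimes B)$.

Choose $b\in\BF$ with $b^p(\ell^p-\ell)=1$, and set $g=x_{-\alpha}(bt)$.

\begin{proposition}\label{factor}
The formulas \eqref{inverse} induce an isomorphism $V/g^{-1}J\cong L_{\Vir}(c,0)\otimes B$.
The modules for this vertex algebra are exactly the $M^g$ with $M$ an $L$-module.
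\end{proposition}

\begin{proof}
Let $\Phi:V\to L_{\Vir}(c,0)\otimes B$ be the homomorphism given by \eqref{inverse}.
Since $\gamma^{-1}=\gamma^{p-1}$ in $B$, the image contains $\1\otimes B$. It then contains $\omega\otimes\gamma^{-1}$, and so $\omega\otimes\1$. Thus $\Phi$ is onto.
By \eqref{density}, $\ker\Phi$ is a maximal submodule. It contains $(e(-1)^p-1)V$.

We have $g(e(-1))=e(-1)+b(\bk-h(0))-b^2f(1)$.
The map $a\mapsto a^p-a^{[p]}$ is $p$-semilinear on the copy of $\slt$ spanned by $e(-1)$, $\bk-h(0)$ and $f(1)$, and $g(e(-1))$ is nilpotent there.
So $g(e(-1))^p$ acts on $L$-modules as $b^p(\ell^p-\ell)=1$.
Hence $g^{-1}J$ is also a maximal submodule containing $(e(-1)^p-1)V$.

Regrade $V$ by giving $e,h,f$ the degrees $0,1,2$. Both $\Phi$ and $g$ preserve this grading.
The module $V/(e(-1)^p-1)V$ is generated by its degree zero part, which is irreducible under $e(-1)$ and $h(0)$. So it has a unique maximal graded submodule, and $\ker\Phi=g^{-1}J$.

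Finally, Lemma \ref{twist} gives $Y_{M^g}(v,z)=Y_M(x_{-\alpha}(bz)gv,z)$. As $J$ is $G$-stable, $J$ annihilates $M$ if and only if $g^{-1}J$ annihilates $M^g$.
\end{proof}

The main theorem on the Virasoro algebra reads as follows.

\begin{theorem}\label{main-Vir}
Let $c=13-6(\kappa+\kappa^{-1})$ with $\kappa\in\BF\setminus\BF_p$. Then $L_{\Vir}(c,0)$ is regular, its irreducible modules are $L_{\Vir}(c,0)$ and $L_{\Vir}(c,1)$, and
\[
A(L_{\Vir}(c,0))\cong\BF[x]/(x^2-x).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{factor} and Theorem \ref{main-affine}, every $L_{\Vir}(c,0)\otimes B$-module is a direct sum of copies of $L(0)^g$ and $L(p-2)^g$.
By \eqref{density}, every $L_{\Vir}(c,0)$-module is completely reducible, and there are at most two irreducible ones.
It remains to show that $L_{\Vir}(c,1)$ is a module.

Let $\lambda\in\{0,p-2\}$. In the grading used in the last proof, $L(\lambda)^g$ is bounded below, and its lowest component $T_\lambda$ is the span of the vectors $e(-1)^jv_\lambda$ in $L(\lambda)$.
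Let $E,H,F$ be the operators by which $e(-1),h(0),f(1)$ act on $T_\lambda$ in the twisted module. Then
\[
E^p=1,\qquad H^p=H,\qquad [H,E]=2E.
\]
These relations define an algebra $\mathcal A$ isomorphic to the algebra of $p\times p$ matrices.
By \eqref{jacobi}, the zero mode of a vector of $B$ acts on a lowest component through a fixed element of $\mathcal A$.
So \eqref{inverse} shows that $F-\kappa L_0E^{-1}$ is given by an element of $\mathcal A$ independent of $\lambda$. Therefore
\[
(\ell-H+1)^2+4EF=4\kappa L_0+D
\]
on $T_\lambda$, with $D\in\mathcal A$ independent of $\lambda$.

The left side is the Casimir element of the copy of $\slt$ used above. It is fixed by $g$, so it acts by $(\ell-\lambda+1)^2$.
For $\lambda=0$ we have $T_0=\1\otimes B_{(0)}$, on which $L_0=0$. As $\mathcal A$ is simple, $D=(\ell+1)^2$.
On $T_{p-2}$ we then get
\[
4\kappa L_0=(\ell+3)^2-(\ell+1)^2=4\kappa .
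\]
So a nonzero vector of $T_{p-2}$ generates a graded highest weight $\Vir$-module of highest weight $1$. Its quotient $L_{\Vir}(c,1)$ is an $L_{\Vir}(c,0)$-module.
The last assertion follows because $A(L_{\Vir}(c,0))$ is a quotient of $\BF[x]/(x^p-x)$ by \cite[Theorem 4.4]{JLM}.
\end{proof}

For $p>3$ every $c\in\BF$ has the form $13-6(\kappa+\kappa^{-1})$, and exactly $(p+1)/2$ values arise from $\kappa\in\BF_p^\times$.

\section{Irreducible $L_{\widehat{\mathfrak{sl}}_2}(\ell,0)$-modules at integral levels}

In this last section we show that (C2) also fails away from the critical level, even when $p$ is much larger than $\ell$.
The reason is that $\ell$ is congruent modulo $p$ to fractional admissible levels, whose singular vectors impose further conditions.

Let $\fg=\slt$ and $1\le\ell\le p-3$, and regard $\kappa=\ell+2$ as an integer. Let $d$ be the remainder of $p$ modulo $\kappa$, and {\em assume that $d$ does not divide $\ell+1$}.
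As $d$ is prime to $\kappa$, we can write
\[
\ell+1=nd+m\qquad\text{with } n\ge1,\quad 1\le m\le d-2 .
\]
Set $N=n(p-d)/\kappa$. This is a positive integer, and $(N+1)\kappa=np+m+1$.

The next lemma is an integral version of the singular vector of Malikov, Feigin and Fuchs \cite{MFF} and of Fuchs' projection formula \cite{Fu}. Over $\BC$ these were applied to Zhu algebras in \cite{AM,DLM2}.

\begin{lemma}\label{mff}
If $L(\lambda)$ is an $L$-module and $\lambda\ge m$, then
\[
\prod_{s=1}^{N}\prod_{r=1}^m(r-s\kappa)(\lambda+1-r+s\kappa)\equiv0\pmod p .
\]
\end{lemma}

\begin{proof}
Put $f_0=e(-1)$ and $f_1=f(0)$, with coroots $h_0=\bk-h(0)$ and $h_1=h(0)$.
Let $i_0,\dots,i_N\in\{0,1\}$ alternate, with $i_N=0$. Let $\Lambda_j$ be the weight of level $\ell$ with $\Lambda_j(h_{i_j})+1=m-j\kappa$.
Working over $\BQ$, we define elements $X_j$ of the enveloping algebra of $\BZ f\oplus t^{-1}\slt(\BZ)[t^{-1}]$ by
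\begin{equation}\label{recursion}
X_0=f_{i_0}^m,\qquad X_j\,f_{i_j}^{\,j\kappa-m}=f_{i_j}^{\,j\kappa+m}X_{j-1},
\end{equation}
in such a way that $X_j$ gives a singular vector of the Verma module $M(\Lambda_j)$.
To see that this is possible, note that $f_{i_j}^{\,j\kappa-m}$ embeds $M(\Lambda_j)$ in $M(\Lambda_{j-1})$, and that $f_{i_j}$ is locally nilpotent on the quotient.
The singular vector given by $X_{j-1}$ has $h_{i_j}$-eigenvalue $j\kappa+m-1$. So $f_{i_j}^{\,j\kappa+m}$ sends it to a singular vector lying in $M(\Lambda_j)$.
A PBW basis with $f_{i_j}$ placed last shows that $X_j$ is integral.
Now $\Lambda_N(h_1)=np$. Hence, after reduction modulo $p$, $X_N\1\in V$ is annihilated by $\hn$. It has positive degree, so it lies in $J$.

Let $v^*$ be a lowest weight vector of $U_\lambda^*$. For $w\in V$ put $\psi(w)=v^*\circ[w]\in U_\lambda^*$.
By \eqref{zhu}, $\psi(f_0w)=-e\,\psi(w)$. Since $fv^*=0$, we also have $\psi(f_1w)=f\,\psi(w)$.
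So $0=\psi(X_N\1)=\pm\bar Xv^*$, where $\bar X\in U(\slt)$ is the image of $X_N$ under evaluation at $t=1$.

To compute $\bar X$, let $\epsilon$ be an indeterminate. Consider the $\slt$-module over $\BQ(\epsilon)$ with basis $w_x$, $x\in\epsilon+\BZ$, and
\[
ew_x=w_{x+1},\qquad fw_x=\varphi(x)w_{x-1},\qquad\varphi(x)=x(\lambda+1-x).
\]
Here $e$ and $f$ are invertible, so \eqref{recursion} gives
\[
\bar X=e^{m+N\kappa}f^{m+(N-1)\kappa}\cdots f^{m-(N-1)\kappa}e^{m-N\kappa}.
\]
Apply this to $w_\epsilon$. The $j$th power of $f$ from the right moves the index from $\epsilon+m-(N+1-j)\kappa$ to $\epsilon-j\kappa$.
Choose a function $\Gamma$ with $\Gamma(x)/\Gamma(x-1)=\varphi(x)$. Then
\[
\bar Xw_\epsilon=\prod_{s=1}^N\frac{\Gamma(\epsilon+m-s\kappa)}{\Gamma(\epsilon-s\kappa)}\,w_{\epsilon+m}=\prod_{s=1}^N\prod_{r=1}^m\varphi(\epsilon+r-s\kappa)\,e^mw_\epsilon .
\]
This is an identity over $\BZ[\epsilon]$. At $\epsilon=0$ the vector $w_0$ generates the Verma module of lowest weight $-\lambda$, so the identity holds for $v^*$ as well.
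Since $e^mv^*\ne0$ for $\lambda\ge m$, the lemma follows.
\end{proof}

\begin{theorem}\label{main-sl2}
Let $1\le\ell\le p-3$, and assume that the remainder $d$ of $p$ modulo $\ell+2$ does not divide $\ell+1$. Write $\ell+1=nd+m$ with $0<m<d$.
If $L(\lambda)$ is an $L_{\widehat{\mathfrak{sl}}_2}(\ell,0)$-module, then
\[
\lambda+1=jd+r\qquad\text{with }0\le j\le n,\quad1\le r\le m .
\]
So there are at most $(n+1)m<\ell+1$ irreducible $\BN$-graded modules.
If $\ell\ge3$ and $p\equiv-2\pmod{\ell+2}$, then $L_{\widehat{\mathfrak{sl}}_2}(\ell,0)$ is regular, and its irreducible modules are $L(0)$ and $L(\ell)$.
\end{theorem}

\begin{proof}
Suppose that $x+s\kappa\equiv r\pmod p$, where $0\le x<\kappa$, $1\le s\le N$ and $1\le r\le m$.
Since $0<x+s\kappa\le np+m$, we have $x+s\kappa=jp+r$ with $0\le j\le n$.
Then $x\equiv jd+r\pmod\kappa$ and $0<jd+r<\kappa$, so $x=jd+r$.
In particular $x\ne0$. Thus no factor $r-s\kappa$ in Lemma \ref{mff} vanishes modulo $p$.

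By Proposition \ref{bound}, $\lambda+1<\kappa$. If $\lambda<m$, take $j=0$. Otherwise Lemma \ref{mff} lets us apply the above to $x=\lambda+1$. This proves the first assertion.
If $\ell\ge3$ and $d=\ell$, then $n=m=1$, so $\lambda\in\{0,\ell\}$. Now Propositions \ref{flow} and \ref{regular} apply.
\end{proof}

For example, at level $3$ there are two irreducible modules, rather than four, for every prime $p>3$ with $p\equiv3\pmod5$.

Wang \cite{W}, motivated in part by the reducible Weyl modules found by Lai \cite{La}, conjectured that the Weyl modules of affine $\slt$ of level $\ell$ are irreducible for $p>2\ell^2+\ell-3$. The following shows that for most levels no such bound exists.

\begin{corollary}
Under the hypotheses of Theorem \ref{main-sl2}, the vacuum Weyl module of level $\ell$ is reducible over the hyperalgebra of affine $\slt$.
For each positive integer $\ell\ne1,2,4$, this happens for infinitely many $p$.
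\end{corollary}

\begin{proof}
For $0\le\lambda\le\ell$, let $\mathcal W_\lambda$ be the Weyl module of level $\ell$ with degree zero part $U_\lambda$.
By \cite{Mc}, $\mathcal W_0$ is a vertex algebra and $\mathcal W_\lambda$ is a $\mathcal W_0$-module. So $V$ acts on $\mathcal W_\lambda$ through the natural map $V\to\mathcal W_0$.
By Theorem \ref{main-sl2}, the image of $J$ in $A(V)$ acts nontrivially on $U_{d-1}$. Hence the image $\bar J$ of $J$ in $\mathcal W_0$ is nonzero.
The ideal $J$ is stable under $G$ and, by Lemma \ref{curtis}, under $x_{-\theta}(bt)$. So $\bar J$ is stable under the divided powers of $e(0)$ and $f(1)$.
It is bigraded and lies in positive degrees. By the triangular decomposition of the hyperalgebra, it generates a proper submodule.

If $\ell\ne1,2,4$, there is an integer $d$ prime to $\kappa$ with $\kappa/2<d<\kappa-1$. It does not divide $\kappa-1$, and Dirichlet's theorem gives infinitely many primes $p\equiv d\pmod\kappa$.
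\end{proof}

\end{document}
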